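# Deep Gaussian process regression without truncation: optimal rates and a benefit of depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborne and Teckentrup proved convergence rates for deep and wide Gaussian process regression when the penultimate layer is conditioned to lie in a norm ball and the noise level tends to zero. We remove both restrictions for their mixture-kernel priors. We obtain optimal Sobolev rates for exact data and minimax rates for noisy data. We also show that truncation is harmful: the untruncated prior adapts to a range of smoothness that grows exponentially with depth, where truncated priors are polynomially suboptimal. With enough depth and smoothness, it beats every Gaussian prior on spatially inhomogeneous Besov classes.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $X=\{x_1,\dots,x_N\}\subset\Omega$ be distinct points with fill distance $h$. We call $X$ *quasi-uniform* if $h\le CN^{-1/d}$ and $|x_i-x_j|\ge cN^{-1/d}$ for $i\ne j$. We observe
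$$y=f(X)+\varepsilon,\qquad \varepsilon\sim N(0,\tau^2I),\quad \tau\ge0.$$
Write $|u|_X^2=\sum_iu(x_i)^2$ and $\|u\|_N=N^{-1/2}|u|_X$.

A *Matérn field of smoothness* $\nu>0$ is a centred stationary Gaussian field with spectral density $c_1(c_2+|\xi|^2)^{-\nu-d/2}$. Its reproducing kernel Hilbert space (RKHS) on $\Omega$ is $H^{\nu+d/2}$. Its paths lie in $H^t\cap C^t$ for all $t<\nu$.

Take independent Matérn fields: hidden fields $\theta_j$ of smoothness $\nu_j$, and identically distributed output fields $Z,Z_j$ of smoothness $\nu$. Put $\beta=\nu+d/2$ and $F(t)=\eta+t^2$, with $\eta>0$. Without truncation, the mixture-kernel priors of [1, §6] are as follows.

* **Deep prior:** $\sigma_0=1$, $\sigma_{j+1}=F(\sigma_j\theta_j)$ for $0\le j<D$, and $g=\sigma_DZ$.
* **Wide prior:** $g=\sum_{j=1}^LF(\theta_j)Z_j$.

We norm $H^\beta$ as the RKHS of $Z$, and let $K$ be the covariance matrix of $Z(X)$. Given $\theta=(\theta_j)$, the field $g$ is Gaussian. Denote its RKHS norm by $\|\cdot\|_\theta$ and its covariance matrix on $X$ by $K_\theta$. Let $\Lambda=\Lambda(\theta)\ge1$ be the least constant with
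$$\Lambda^{-1}\|u\|_{H^\beta}\le\|u\|_\theta\le\Lambda\|u\|_{H^\beta}.$$
We call any conditionally centred Gaussian prior *truncated* if $\Lambda$ is almost surely bounded by a constant. All explicit constructions in [1, §6] are truncated.

The likelihood uses a noise variance $\delta^2\ge0$, which may differ from $\tau^2$. If $\pi$ is the prior law of $\theta$, its posterior is
$$\pi_\delta^y(d\theta)\propto\det(K_\theta+\delta^2I)^{-1/2}\exp\!\big(-\tfrac12y^T(K_\theta+\delta^2I)^{-1}y\big)\,\pi(d\theta).\tag{1}$$
For $\delta=0$ this is exact conditioning. The posterior mean is $\hat f=\int m_\theta\,d\pi_\delta^y$, where $m_\theta$ is the Gaussian posterior mean given $\theta$. We write $\Pi$ and $\Pi(\cdot\mid y)$ for the prior and posterior of $g$.

**Previous results.** The best rates I know for these priors are those of Osborne and Teckentrup [1, §6]. For their truncated priors and $f\in H^\beta$, they bound the $H^\alpha$ error by

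* $Ch^{\beta-\alpha}$ if $\tau=0$ and $0<\delta\le Ch^\nu$;
* $C(h^{\beta-\alpha}N^{1/2}+h^{d/2-\alpha})$ if $\tau=\delta\asymp N^{-1/2}$.

They need $\beta$ to be an integer and the hidden smoothness to grow linearly with $D$. They leave open the removal of truncation, convergence at a fixed noise level, and the use of one kernel in all layers. The later work [2] concerns sampling.

Contraction theorems for compositional deep Gaussian processes either condition the layers on norm bounds [3, 4, 5], or clip the layers and use tempering or a special prior on the noise variance [6]. Such priors can beat all centred Gaussian priors on compositional classes [7]. Heavy-tailed series priors adapt to smoothness [8, 9], but the usual sieve arguments are not available for them, so much of that theory concerns tempered posteriors.

## 2. New results

Constants may depend on the prior, the domain, the smoothness indices, the radius $R$ below and the quasi-uniformity constants. They never depend on $N$.

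**Theorem 1 (no truncation).** Suppose $\nu_j>\beta$ for all $j$, $\|f\|_{H^\beta}\le R$, $0\le\alpha\le\beta$ and $h\le h_0$. Put $n_\delta=\max\{2,(N/\delta^2)^{d/(2\beta)}\}$. Then
$$\mathbb E\|\hat f-f\|_{H^\alpha}\le C\,(h^\beta+\delta h^{d/2})^{1-\alpha/\beta}$$
in each of the following cases:

* (a) the deep prior, any design, $\tau=0$ and any $\delta\ge0$;
* (b) the deep prior, any design, and $0<\tau^2n_\delta\le\delta^2$;
* (c) the wide prior, a quasi-uniform design, $\tau=0$ and $0\le\delta\le C_0h^\nu$.

The constant $C$ is independent of $\delta$ and $\tau$, and is polynomial in $R$.

Thus the optimal rate $h^{\beta-\alpha}$ holds without truncation, for real $\beta$, for exact interpolation, and under a smoothness condition independent of depth.

For noisy data, let $h\le CN^{-1/d}$ and let $N/\tau^2$ be large. The tempered choice $\delta^2=\tau^2(N/\tau^2)^{d/(2\beta+d)}$ in (b) gives the minimax rate
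$$N^{-(\beta-\alpha)/d}+(\tau^2/N)^{(\beta-\alpha)/(2\beta+d)}.$$

The remaining theorems concern the **ordinary posterior**, $\delta=\tau>0$, with $\Omega=(0,1)^d$ and $X$ quasi-uniform. Define
$$\operatorname{Risk}(f)=\mathbb E\int\|g-f\|_N^2\,\Pi(dg\mid y)\ \ge\ \mathbb E\|\hat f-f\|_N^2 .$$

**Theorem 2 (prior mass suffices).** Let $g(x)=\Phi(Y_1(x),\dots,Y_m(x))$, where the $Y_j$ are independent Matérn fields and $\Phi$ is a polynomial of degree at most $q$. For every $f$ and every $\tau>0$,
$$\operatorname{Risk}(f)\le \frac{C\tau^2}{N}(1+\mathcal R),\qquad \mathcal R=-\log\int e^{-|g-f|_X^2/(2\tau^2)}\,\Pi(dg).$$
The constant is independent of $f$, $\tau$ and the coefficients of $\Phi$.

This covers both priors above and has no entropy condition.

**Theorem 3 (adaptation).** Take the deep prior, or the wide prior with $D:=1$. Suppose $\nu_j\ge\nu$ for all $j$, and
$$d/2<s\le\nu,\qquad s\ge\nu-(2^D-1)d .$$
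Then, for $N^{-1}\le\tau^2\le N$,
$$\sup_{\|f\|_{H^s}\le R}\operatorname{Risk}(f)\le C(\tau^2/N)^{2s/(2s+d)}.$$
In contrast, for fixed $\tau$, $d/2<s<\nu$ and large $N$, every truncated prior satisfies
$$\sup_{\|f\|_{H^s}\le R}\mathbb E\|\hat f-f\|_N^2\ge cN^{-2s/(2\nu+d)}.$$

The upper bound is the minimax rate, with no logarithmic loss. It allows the same kernel in every layer.

**Theorem 4 (spatial adaptation).** Take the deep prior with $\nu_j=\nu>1$ for all $j$, and $D\ge3\log_2\nu+C_d$, where $C_d$ depends only on $d$. Fix $\tau>0$. For all $1\le p\le2$ and $s>d/p$,
$$\sup_{\|f\|_{B^s_{p,\infty}}\le R}\operatorname{Risk}(f)\le CN^{-\frac{2s}{2s+d}+\frac{d(2d+6)}{\nu}}.$$

For comparison, every affine estimator has worst-case squared error at least $cN^{-2s'/(2s'+d)}$ on this ball, where $s'=s-d(1/p-1/2)$. This is classical [10], and we recall the proof in §7. It applies to every Gaussian posterior mean (cf. [11]). Hence, for $p<2$ and $\nu$ large, one fixed deep prior is polynomially better than all Gaussian priors, even those depending on $N$.

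**Scope.** I do not remove truncation from the one-dimensional warping construction of [1], although §4.1 gives it fixed-noise rates. Theorems 2–4 use the empirical norm. Section 6 gives Theorem 3 in $L^2(\Omega)$ under an extra condition.

## 3. Tools

We use Borell's concentration inequality and Dudley's entropy bound [12], and the following known facts.

**(T1) Sampling inequality** [13]. For $t>d/2$ and $h\le h_0$,
$$\|u\|_{L^2}\le C(h^t\|u\|_{H^t}+h^{d/2}|u|_X).$$

**(T2) Moser and paraproduct estimates** [14]. For $t>d/2$, the space $H^t$ is an algebra. For smooth $G$ and vector-valued $u$,
$$\|G(u)\|_{H^t}\le C(\|u\|_\infty)(1+\|u\|_{H^t}),$$
where $C(\cdot)$ grows polynomially if all derivatives of $G$ are bounded. For $t'>t$,
$$\|uv\|_{H^t}\le C(\|u\|_\infty\|v\|_{H^t}+\|u\|_{C^{t'}}\|v\|_{L^2}).$$

**(T3) Gaussian correlation inequality** (Royen [15]). A centred Gaussian measure $\gamma$ on a separable Banach space satisfies $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for closed symmetric convex sets $A,B$.

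**(T4) Cameron–Martin bound** [12]. If $A$ is symmetric and $u$ lies in the RKHS $\mathbb H$ of $\gamma$, then $\gamma(u+A)\ge e^{-\|u\|_{\mathbb H}^2/2}\gamma(A)$.

**(T5) Carbery–Wright inequality** [16]. If $G\ge0$ is a polynomial of degree at most $2q$ in a Gaussian vector, then $\mathbb P(G<t\,\mathbb EG)\le C_qt^{1/(2q)}$.

**(T6) Small balls** (Li–Linde [17], with the entropy of Sobolev balls). If $Z$ is Matérn of smoothness $\nu$, $0\le i<\nu$ is an integer and $0<t\le1$, then $\mathbb P(\|Z\|_{C^i}\le t)\ge\exp(-Ct^{-d/(\nu-i)})$.

Gaussian integration gives, for $t>0$,
$$\mathbb E\big[e^{-t|g-f|_X^2/2}\mid\theta\big]=\det(I+tK_\theta)^{-1/2}\exp\Big(-\tfrac12\min_u\{\|u\|_\theta^2+t|u-f|_X^2\}\Big).\tag{2}$$

Fix an integer $k_0$ exceeding the RKHS order of every field in use. For a cube $Q$ of side $\ell_Q\le1$, put
$$\omega_Q^\nu(u)=\ell_Q^{-\nu}\inf_{\deg P<k_0}\|u-P\|_{L^\infty(Q)}.$$

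**Lemma 5.** Let $Z$ be Matérn of smoothness $\nu$, and $\beta=\nu+d/2$. Then:

1. $\mathbb E\,\omega_Q^\nu(Z)^2\le C$.
2. $\sum_Q\omega_Q^\nu(u)^2\le C\|u\|_{H^\beta(\mathbb R^d)}^2$, where the sum is over all dyadic cubes of side at most $1$.
3. $\log\det(I+tK)\le C(Nt)^{d/(2\beta)}$ for every design and every $t>0$.

*Proof.* 1. The field $\ell_Q^{-\nu}Z(\ell_Q\,\cdot)$ has spectral density at most $C|\xi|^{-2\beta}$. Split it at $|\xi|=1$. The high-frequency part, and the derivatives of order $k_0$ of the low-frequency part, have uniformly bounded variances and uniformly Hölder mean-square increments. Apply Dudley's bound to these fields, and Taylor's theorem to the low-frequency part.

2. For $d/2<t\le k_0$, the Bramble–Hilbert lemma gives $\omega_Q^\nu(u)\le C\ell_Q^{t-\beta}|u|_{H^t(Q)}$. Split $u$ at frequency $1/\ell$. Use order $k_0$ for the low part and a fixed $t\in(d/2,\beta)$ for the high part. This gives
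$$\sum_{\ell_Q=\ell}\omega_Q^\nu(u)^2\le C\ell^{-2\beta}\int\min\{|\ell\xi|^{2k_0},|\ell\xi|^{2t}\}\,|\hat u(\xi)|^2\,d\xi .$$
Now sum over dyadic $\ell$.

3. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K$. Approximating $Z$ by polynomials on cubes of side $\ell$, part 1 gives $\sum_{j>C\ell^{-d}}\lambda_j\le CN\ell^{2\nu}$. Also $\lambda_1\le CN$. Hence $\lambda_j\le CNj^{-2\beta/d}$, and
$$\log\det(I+tK)\le\int_0^\infty\log(1+CNtx^{-2\beta/d})\,dx=C'(Nt)^{d/(2\beta)}.\qquad\square$$

## 4. Proof of Theorem 1

### 4.1 Reduction to a tail bound

Put $W^2=\varepsilon^TK(K+\delta^2I)^{-1}\varepsilon$ and $u=m_\theta-f$. For $\delta>0$, the function $m_\theta$ minimises $|v(X)-y|^2+\delta^2\|v\|_\theta^2$ over $v$. Testing the normal equation against $u$ gives
$$T^2:=|u|_X^2+\delta^2\|u\|_\theta^2=\langle\varepsilon,u(X)\rangle-\delta^2\langle f,u\rangle_\theta .$$
Since $u(X)^TK^{-1}u(X)\le\|u\|_{H^\beta}^2$, we have
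$$\langle\varepsilon,u(X)\rangle\le W(|u|_X^2+\delta^2\|u\|_{H^\beta}^2)^{1/2}\le W\Lambda T.$$
Thus $T\le\Lambda(W+\delta\|f\|_{H^\beta})$, and so
$$\max\{\|u\|_{H^\beta},\ \delta^{-1}|u|_X\}\le\Lambda^2(\|f\|_{H^\beta}+W/\delta).\tag{3}$$
By (T1) and interpolation between $L^2$ and $H^\beta$,
$$\|m_\theta-f\|_{H^\alpha}\le C\Lambda^2(R+W/\delta)(h^\beta+\delta h^{d/2})^{1-\alpha/\beta}.\tag{4}$$
If $\tau=\delta=0$, then $u(X)=0$ and $\|u\|_\theta\le\|f\|_\theta$, so (4) holds with $W/\delta:=0$. For $\delta>0$, Lemma 5 gives
$$\mathbb EW^2\le\tau^2\log\det(I+K/\delta^2)\le C\tau^2n_\delta.\tag{5}$$

For every truncated prior, including the warping prior of [1], this already proves the bounds in (a) and (b). It also gives the rate $N^{-(\nu-\alpha)/(2\beta)}$ when $\delta=\tau$ is fixed and $h\le CN^{-1/d}$.

For the untruncated priors, put $M=\max_j\|\theta_j\|_{H^\beta}$. In the deep case $\|u\|_\theta=\|u/\sigma_D\|_{H^\beta}$. In the wide case $\|u\|_\theta^2$ is the minimum of $\sum_j\|u_j\|_{H^\beta}^2$ over decompositions $u=\sum_jF(\theta_j)u_j$. In both cases (T2) gives $\Lambda\le C(1+M)^C$. By (4), (5) and Cauchy–Schwarz, it suffices to prove
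$$\mathbb E\,\pi_\delta^y(M>r)\le\exp\big(C(1+R)^C-cr^2\big).\tag{6}$$

### 4.2 Zero data can only shrink the hidden fields

**Lemma 6.** Let $\gamma$ be a centred Gaussian measure on $C(\overline\Omega)$, and let $B,B'$ be closed symmetric convex sets. Let $w(u)=1_{B'}(u)\prod_i\varphi_i(|u(x_i)|)$, where each $\varphi_i\ge0$ is continuous and nonincreasing on $[0,\infty)$. Then $\int_Bw\,d\gamma\ge\gamma(B)\int w\,d\gamma$.

*Proof.* By the layer-cake formula, $w$ is a positive mixture of indicators of the closed symmetric convex sets $B'\cap\bigcap_i\{|u(x_i)|\le r_i\}$, with $r_i\in[0,\infty]$. Apply (T3). $\square$

**Corollary 7.** Let $g=\rho Z$, where $\rho(x)\ge\eta$ is a continuous function of $(|\theta_j(x)|)_j$ that is nondecreasing in each argument. For all $\delta\ge0$, all $j$ and all closed symmetric convex $B$, the posterior given $y=0$ satisfies
$$\pi_\delta^0(\theta_j\in B)\ge\pi(\theta_j\in B).$$

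*Proof.* For $\delta>0$, the joint posterior of $(\theta,Z)$ is the prior reweighted by $\prod_i\exp(-\rho(x_i)^2Z(x_i)^2/(2\delta^2))$. For $\delta=0$, the weight in (1) is proportional to $\prod_i\rho(x_i)^{-1}$. Fix all fields except $\theta_j$, apply Lemma 6, and integrate over the other fields. $\square$

By induction over the layers, $\rho=\sigma_D$ satisfies the hypothesis. Taking $B$ to be a ball of $H^\beta$ and using Borell's inequality, we get
$$\pi_\delta^0(M>r)\le Ce^{-cr^2},\quad\text{uniformly in }X\text{ and }\delta.\tag{7}$$

**Case (a).** The posterior given $y=f(X)$ is $\pi_\delta^0$ reweighted by $e^{-H/2}$, where
$$0\le H=f(X)^T(K_\theta+\delta^2I)^{-1}f(X)\le\Lambda^2R^2.$$
Jensen's inequality and (7) give
$$\int e^{-H/2}\,d\pi_\delta^0\ge e^{-CR^2}.\tag{8}$$
Hence $\pi_\delta^{f(X)}\le e^{CR^2}\pi_\delta^0$, which proves (6).

### 4.3 Case (b)

Put $t=\delta^{-2}$ and $t'=t(1-t\tau^2)\ge t/2$. Let $I_f(t)=\int e^{-t|g-f|_X^2/2}\,d\Pi$. By (8), $I_f(t)\ge e^{-CR^2}I_0(t)$.

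Since $K_\theta\le\Lambda^2K$, formula (2), Lemma 5 and (7) give, for $0<v\le t$,
$$-\frac{d}{dv}\log I_0(v)=\frac12\int\operatorname{tr}\big(K_\theta(I+vK_\theta)^{-1}\big)\,d\pi^0_{v^{-1/2}}\le\frac{Cn_\delta}{v}.$$
Therefore $\log(I_0(t')/I_0(t))\le Cn_\delta\tau^2/\delta^2\le C$.

Write $\pi_\delta^y(M>r)=U/V$. Here $V$ is the prior integral of
$$\exp\big(t\langle\varepsilon,(g-f)(X)\rangle-t|g-f|_X^2/2\big),$$
and $U$ is the same integral restricted to $\{M>r\}$. Integrating out $\varepsilon$ and using (2) and (7),
$$\mathbb EU=\int_{M>r}e^{-t'|g-f|_X^2/2}\,d\Pi\le CI_0(t')e^{-cr^2}.$$

Let $\bar u$ be the posterior mean of $(g-f)(X)$ given $y=f(X)$. By (3) and case (a), $|\bar u|\le C\delta(1+R)^C$. Jensen's inequality gives $V\ge I_f(t)e^{t\langle\varepsilon,\bar u\rangle}$. Since $\tau\le\delta$,
$$\mathbb EV^{-1}\le I_f(t)^{-1}e^{C(1+R)^C}.$$
Finally $U/V\le1$, so $\mathbb E(U/V)\le\mathbb E\sqrt{U/V}\le(\mathbb EU\cdot\mathbb EV^{-1})^{1/2}$. This proves (6).

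### 4.4 Case (c)

It suffices to prove (7) for the wide prior, since the argument for (a) then applies. Put
$$\rho=\Big(\sum_jF(\theta_j)^2\Big)^{1/2},\qquad e_j=F(\theta_j)/\rho.$$
Let $S$ and $E_j$ be the diagonal matrices of the values of $\rho$ and $e_j$ on $X$, and let $G=K+\delta^2S^{-2}$. Since $\sum_jE_j^2=I$,
$$K_\theta+\delta^2I=S\Big(\sum_jE_jGE_j\Big)S.$$
Let $\pi^*$ be the zero-data posterior for the model $\rho Z$, to which Corollary 7 applies. Then
$$\pi_\delta^0\propto e^{-\Delta/2}\pi^*,\qquad \Delta=\log\det\sum_jE_jGE_j-\log\det G.$$
The sum is the Hadamard product of $G$ with a correlation matrix, so $\Delta\ge0$ by Oppenheim's inequality. It remains to prove $\pi^*(\Delta\le C)\ge1/4$, for then $\pi_\delta^0\le C\pi^*$.

Fix a non-integer $\beta'\in(\beta,\min_j\nu_j)$. By Corollary 7 there is a fixed ball $B'$ of $C^{\beta'}$ such that the event $\mathcal B=\{\theta_j\in B'\text{ for all }j\}$ has $\pi^*(\mathcal B)\ge1/2$.

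*A bound for $\Delta$.* Quasi-uniformity gives $K\ge\lambda I$ with $\lambda=ch^{2\nu}$ [18, Ch. 12]. Hence $\delta^2\le C\lambda$ and $K\le G\le CK$. By concavity of $\log\det$,
$$\Delta\le\sum_j\big[\operatorname{tr}(G^{-1}E_jGE_j)-\operatorname{tr}E_j^2\big].$$
Each bracket is unchanged when $e_j$ is replaced by $\tilde e_j=e_j-L^{-1/2}$. Let $\phi_1,\dots,\phi_N$ be an $H^\beta$-orthonormal basis of the span of the kernel translates at $X$. Then $K=\sum_i\phi_i(X)\phi_i(X)^T$ and $\sum_i\phi_i(x)^2\le\mathbb EZ(x)^2$. On $\mathcal B$ we have $\|\tilde e_j\|_{C^{\beta'}}\le C$ and $\|\tilde e_j\|_\infty\le C\max_l\|\theta_l\|_\infty^2$. So (T2) gives, on $\mathcal B$,
$$\Delta\le C\sum_j\operatorname{tr}(K^{-1}\tilde E_jK\tilde E_j)\le C\sum_{i,j}\|\tilde e_j\phi_i\|_{H^\beta}^2\le C\big(1+N\max_j\|\theta_j\|_\infty^4\big).\tag{9}$$
This suffices when $N$ is bounded.

*The hidden fields are small.* Write $Z(X)=Z'+\sqrt\lambda\,\xi$, with $\xi$ standard normal and independent of $Z'$. Put $v_i=\lambda\rho(x_i)^2+\delta^2$. Then $\pi^*$ is the $\theta$-marginal of the prior of $(\theta,Z')$ reweighted by
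$$\prod_iv_i^{-1/2}\exp\big(-\rho(x_i)^2Z_i'^2/(2v_i)\big).$$
The exponential is nonincreasing in $|\theta_j(x_i)|$. On $\mathcal B$,
$$\frac{\partial\log v_i}{\partial(\theta_j(x_i)^2)}=\frac{2\lambda F(\theta_j(x_i))}{v_i}\ge2c.$$
As a function of $\theta_j$, the weight restricted to $\mathcal B$ is therefore $e^{-c|\theta_j|_X^2}$ times a weight of the form in Lemma 6. Apply that lemma to the Gaussian measure $\gamma_j\propto e^{-c|\theta_j|_X^2}\pi(d\theta_j)$. It gives
$$\pi^*(\|\theta_j\|_\infty>N^{-1/4}\mid\mathcal B)\le\gamma_j(\|\theta_j\|_\infty>N^{-1/4}).$$

With $r=\nu_j+d/2$, the squared RKHS norm of $\gamma_j$ is equivalent to $\|u\|_{H^r}^2+|u|_X^2$. On its unit ball, (T1) gives $\|u\|_{L^2}\le CN^{-1/2}$. The Gagliardo–Nirenberg inequality then gives $\|u\|_\infty\le CN^{-\nu_j/(2\nu_j+d)}$. This bounds the pointwise standard deviations under $\gamma_j$. Its increment variances are at most those of the prior. By Dudley's bound and $\nu_j>d/2$,
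$$\mathbb E_{\gamma_j}\|\theta_j\|_\infty\le CN^{-\nu_j/(2\nu_j+d)}\sqrt{\log N}=o(N^{-1/4}).$$
With (9), this gives $\pi^*(\Delta\le C)\ge1/4$ and proves Theorem 1. $\square$

## 5. Proof of Theorem 2

The priors have heavy tails, so we replace the usual bounded sieve by a scale-invariant statement.

**Proposition 8.** For each integer $n\ge1$ there is a family $\mathcal V_n$ of at most $e^{Cn}$ subspaces of $\mathbb R^N$, each of dimension at most $Cn$, such that for every $f$,
$$\Pi\Big(\min_{V\in\mathcal V_n}\operatorname{dist}(g(X),V)>\tfrac12|g-f|_X\Big)\le e^{-n}.$$

*Proof.* **Step 1: trees.** Call a half-open dyadic cube $Q\subset[0,1)^d$ *large* if $\ell_Q\ge BN^{-1/d}$. If the constant $B$ is big enough, then
$$\sum_{X\cap Q}P\le C\sum_{X\cap Q'}P\tag{10}$$
for every large $Q$, every subcube $Q'$ of side $\ell_Q/4$, and every polynomial $P\ge0$ of degree at most $2qk_0$. Indeed, $\sup_QP\le C\sup_{Q'}P$. By Markov's inequality for polynomials, $P\ge\frac12\sup_{Q'}P$ on a subcube of $Q'$ of side $c\ell_Q$. By quasi-uniformity, that subcube contains a fixed proportion of $X\cap Q$.

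A *tree* is obtained from $[0,1)^d$ by repeatedly splitting large cubes into their $2^d$ children. There are at most $2^t$ trees with $t$ nodes. Let $V_T$ consist of the vectors that agree with a polynomial of degree at most $qk_0$ on each large leaf of $T$. The other leaves contain $O(1)$ design points each, so $\dim V_T\le C|T|$.

If there are fewer than $n$ large cubes, then $N\le Cn$ and we take $\mathcal V_n=\{\mathbb R^N\}$. Assume otherwise.

**Step 2: local amplitude.** Let $\mu_j$ be the smoothness of $Y_j$, let $\mu=\min_j\mu_j$, and let $S_\ell=\operatorname{diag}(\ell^{\mu_j})$. Define $a_\ell(z)$ as the Euclidean norm of the non-constant coefficients of the polynomial $v\mapsto\Phi(z+S_\ell v)$. Then $a_\ell^2$ is a polynomial in $z$, and
$$ca_\ell\le a_{\ell/2}\le2^{-\mu}a_\ell.\tag{11}$$
For $|v|\le r$, equivalence of norms on polynomials of degree at most $q$ gives
$$|\Phi(z+S_\ell v)-\Phi(z)|+a_\ell(z+S_\ell v)\le C_ra_\ell(z).\tag{12}$$

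Let $Q^\circ$ be the cube concentric with $Q$ of half its side. For constants $M_0$ and $\gamma$ to be chosen, define:

* the *energy* of $Q$ as $e_Q=\sum_{X\cap Q}a_{\ell_Q}(Y)^2$;
* $Q$ is *regular* if $\sum_j\omega_Q^{\mu_j}(Y_j)^2\le M_0^2$;
* $Q$ is *bad* if $\sum_{X\cap Q^\circ}(g-f)^2<\gamma\sum_{X\cap Q^\circ}a_{\ell_Q}(Y)^2$.

On a regular cube, (12) provides a vector $P_Q$ of polynomials of degree less than $k_0$ with
$$|g-\Phi(P_Q)|\le Ca_{\ell_Q}(Y),\qquad a_{\ell_Q}(Y)\asymp a_{\ell_Q}(P_Q)\quad\text{on }Q.\tag{13}$$

**Step 3: irregular cubes and bad cubes are rare.** Fix $p_0>0$.

For $t$ distinct dyadic cubes, consider the seminorm $(\sum_Q\sum_j\omega_Q^{\mu_j}(Y_j)^2)^{1/2}$. By Lemma 5, it has mean at most $C\sqrt t$ and is $C$-Lipschitz along the RKHS. By Borell's inequality, we can choose $M_0$ so that all $t$ cubes are irregular with probability at most $p_0^t$.

Now take $t$ disjoint dyadic cubes. Let $\psi_Q$ be rescaled copies of one smooth bump, supported in $Q$ and equal to $1$ on $Q^\circ$. Then
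$$\Big\|\sum_Qc_Q\psi_Q\Big\|_{H^r}^2\le C\sum_Qc_Q^2\ell_Q^{d-2r}.$$
This holds for integers $r\ge0$ by disjointness, and for all $r\ge0$ by interpolation. Take $r=\mu_j+d/2$. By duality, for a small constant $b>0$ the covariance of $Y$ dominates that of $b\sum_Q\psi_QS_{\ell_Q}\xi_Q$, where the $\xi_Q$ are independent standard normal vectors in $\mathbb R^m$. So, on $X$ and in law,
$$Y=Y'+b\sum_Q\psi_QS_{\ell_Q}\xi_Q,$$
with $Y'$ independent of the $\xi_Q$.

Given $Y'$, the events "$Q$ is bad" are independent. The sum $G=\sum_{X\cap Q^\circ}(g-f)^2$ is a polynomial of degree at most $2q$ in $\xi_Q$. Equivalence of norms gives
$$\mathbb E[G\mid Y']\ge c\sum_{X\cap Q^\circ}a_{\ell_Q}(Y')^2.$$
If $Q$ is bad and $|\xi_Q|\le r$, then (12) gives $G<C_r\gamma\,\mathbb E[G\mid Y']$. Choose $r$ large and then $\gamma$ small. By (T5), the conditional probability that $Q$ is bad is at most $p_0$. Thus all $t$ cubes are bad with probability at most $p_0^t$.

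Let $\mathcal G$ be the event that every tree $T$ with $|T|\ge n$ has at most $2^{-d-3}|T|$ irregular nodes and at most $2^{-d-3}|T|$ bad leaves. For $p_0$ small enough, a union bound over trees and sets of nodes gives
$$\mathbb P(\mathcal G^c)\le\sum_{t\ge n}2\cdot4^tp_0^{2^{-d-3}t}\le e^{-n}.$$
From now on we work on $\mathcal G$.

**Step 4: a lower bound for $|g-f|_X$.** In the manner of Birman and Solomyak [19], build a tree $T$ by splitting the large leaf of greatest energy, $n$ times. Let $\lambda$ be the energy of the last cube split. By (11), the energies of the children of $Q$ sum to at most $2^{-2\mu}e_Q$. Hence all internal nodes of $T$ have energy at least $\lambda$, and all its large leaves have energy at most $\lambda$.

The tree has $|T|=1+2^dn$ nodes and at least $|T|/2$ leaves. At most $|T|/8$ leaves have an irregular parent, and at most $|T|/8$ are bad. Let $Q$ be any other leaf, with parent $\hat Q$. By (11), (13) and (10),
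$$\sum_{X\cap Q^\circ}(g-f)^2\ge c\sum_{X\cap Q^\circ}a_{\ell_{\hat Q}}(P_{\hat Q})^2\ge c'e_{\hat Q}\ge c'\lambda .$$
Summing over these leaves gives $|g-f|_X^2\ge c\lambda n$.

**Step 5: approximation.** Refine all leaves of $T$ by $J$ generations, splitting only large cubes, to obtain $T'$. Then keep splitting large irregular leaves until none remains, obtaining $T''$. On $\mathcal G$ we have $|T''|\le|T'|+|T''|/8$, so $|T''|\le C_Jn$.

Each large leaf of $T''$ is regular and lies at least $J$ generations below a large leaf of $T$. By (13),
$$\operatorname{dist}(g(X),V_{T''})^2\le C\sum_{Q\text{ large leaf of }T''}e_Q\le C2^{-2\mu J}\lambda n .$$
For a large constant $J$, this is at most $|g-f|_X^2/4$. Take $\mathcal V_n=\{V_T:|T|\le C_Jn\}$. $\square$

*Proof of Theorem 2.* We use the testing method of [20]. Dividing $\Phi$ and $f$ by $\tau$, assume $\tau=1$. Put $u=(g-f)(X)$ and $\mathcal L(u)=\exp(\langle\varepsilon,u\rangle-|u|^2/2)$. Fix an integer $n\ge\max\{1,\mathcal R\}$.

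Let $\bar u$ be the mean of $u$ under the probability measure $e^{\mathcal R-|u|^2/2}\Pi$. Its relative entropy with respect to $\Pi$ is nonnegative, so $|\bar u|^2\le2\mathcal R$. By Jensen's inequality, with probability at least $1-e^{-n}$,
$$\int\mathcal L\,d\Pi\ge e^{-\mathcal R+\langle\varepsilon,\bar u\rangle}\ge e^{-3n}.\tag{14}$$

Adjoin $f(X)$ to each space in $\mathcal V_{4n}$, and let $P_V$ denote orthogonal projection. Put
$$\mathcal E=\{z\in\mathbb R^N:\max_V|P_Vz|\le C_1\sqrt n\}.$$
For large $C_1$, a union bound gives $\mathbb P(\varepsilon\notin\mathcal E)\le e^{-n}$.

Outside a set of prior mass $e^{-4n}$, Proposition 8 provides $V$ with $|P_Vu|\ge|u|/2$. If also $|u|>C_2\sqrt n$, with $C_2$ large, then
$$\mathbb E[1_{\mathcal E}(\varepsilon)\mathcal L(u)]=\mathbb P(\varepsilon+u\in\mathcal E)\le\mathbb P\big(N(0,1)\le C_1\sqrt n-|u|/2\big)\le e^{-4n}.$$
On the exceptional set use $\mathbb E\mathcal L(u)=1$. With (14), we obtain
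$$\mathbb E\,\Pi(|u|^2>C_2^2n\mid y)\le2e^{-n}+2e^{3n}e^{-4n}=4e^{-n}.$$
Summing over $n\ge\max\{1,\mathcal R\}$ proves the theorem. $\square$

## 6. Proof of Theorem 3

By (2), every event $\mathcal B$ determined by $\theta$ gives the bound
$$\mathcal R\le-\log\pi(\mathcal B)+\frac12\sup_{\theta\in\mathcal B}\Big[\log\det(I+K_\theta/\tau^2)+\min_u\{\|u\|_\theta^2+|u-f|_X^2/\tau^2\}\Big].\tag{15}$$

Write $\sigma_J=\Psi_J(\theta_0,\dots,\theta_{J-1})$. The polynomial $\Psi_J$ has nonnegative coefficients and degree $q_J=2^{J+1}-2$. For $b\ge1$ put
$$\Psi_{J,b}(z)=b^{-q_J}\Psi_J(bz).$$
Uniformly in $b$, this polynomial has bounded coefficients and is bounded away from zero on compact subsets of $(0,\infty)^J$. So hidden fields of size $b$ rescale the output by about $b^{q_D}$, at prior cost $e^{-Cb^2}$. This lets the prior reproduce the rescaling of van der Vaart and van Zanten [21].

**Upper bound.** Put
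$$n=(N/\tau^2)^{d/(2s+d)}\in[1,N],\quad \ell=n^{-1/d},\quad A=\ell^{s-\nu},\quad b=A^{1/q_D}.$$
The hypothesis on $s$ says exactly that $1\le b^2\le n$. By Theorem 2, it suffices to show $\mathcal R\le Cn$.

Let $\mathcal A$ be the symmetric set of continuous $u$ for which some $u^\sharp$ satisfies
$$\|u\|_\infty,\|u^\sharp\|_\infty\le C_0,\qquad\|u-u^\sharp\|_N\le C_0\ell^s,\qquad\|u^\sharp\|_{H^\beta}\le C_0\ell^{s-\beta}.$$
For large $C_0$ we have $f\in\mathcal A$ and $\pi(\theta_j\in\mathcal A)\ge1/2$. To see this, extend $f$ to $\mathbb R^d$ and let $\sharp$ be the cutoff at frequency $1/\ell$.

* For $f$, Sobolev embedding on cubes of side $N^{-1/d}$ gives $\|v\|_N\le C(\|v\|_{L^2}+N^{-s/d}\|v\|_{H^s})$. Apply this to $v=f-f^\sharp$. The other bounds are immediate.
* For $\theta_j$, the spectral density gives $\mathbb E\|\theta_j-\theta_j^\sharp\|_N^2\le C\ell^{2\nu}$ and $\mathbb E\|\theta_j^\sharp\|_{H^\beta}^2\le C\ell^{2\nu-2\beta}$. Dudley's bound controls the suprema.

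Let $\mathcal B$ be the event that $u_j:=\theta_j-2C_0b\in\mathcal A$ for all $j$. By (T4), $\pi(\mathcal B)\ge e^{-Cn}$.

On $\mathcal B$ we have $\sigma_D\asymp A$. With $S=\operatorname{diag}\sigma_D(x_i)$, Lemma 5 gives
$$\log\det(I+K_\theta/\tau^2)=\log\det(I+K^{1/2}S^2K^{1/2}/\tau^2)\le C(NA^2/\tau^2)^{d/(2\beta)}=Cn .$$
Define
$$w=\frac{f^\sharp}{A\,\Psi_{D,b}\big((2C_0+u_j^\sharp/b)_j\big)}.$$
The arguments of $\Psi_{D,b}$ lie in $[C_0,3C_0]$. By Lipschitz continuity, $\|\sigma_Dw-f\|_N\le C\ell^s$, so $|\sigma_Dw-f|_X^2/\tau^2\le Cn$. By (T2),
$$\|\sigma_Dw\|_\theta=\|w\|_{H^\beta}\le CA^{-1}\ell^{s-\beta}=C\sqrt n.$$
Now (15) gives $\mathcal R\le Cn$.

For the wide prior, use the same event, approximate $f$ with the first summand alone, and use subadditivity of $\Sigma\mapsto\log\det(I+\Sigma)$ on positive semidefinite matrices.

**Lower bound.** This extends to truncated priors a phenomenon known for Gaussian priors [22]. Let $\phi(x)=\psi(x)\cos(kx_{(1)})$, where $0\ne\psi\in C_c^\infty(\Omega)$, $x_{(1)}$ is the first coordinate and $k=BN^{1/(2\beta)}$. Let $f=c_0k^{-s}\phi$, with $c_0$ small enough that $\|f\|_{H^s}\le R$.

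Apply (3) with true function $0$ and noise vector $y$. By (5), and since $\beta-s>d/2$,
$$\mathbb E\|\hat f\|_{H^\beta}\le C(\sqrt N\,k^{-s}+N^{d/(4\beta)})\le(CB^{-\beta}+o(1))k^{\beta-s}.$$
We also have $\|\phi\|_{H^{-\beta}(\mathbb R^d)}\le Ck^{-\beta}$, $\|f\|_{H^\beta}\le Ck^{\beta-s}$ and $hk\to0$. Using (T1),
$$ck^{-s}\le\int f\phi\le C\,\mathbb E\|f-\hat f\|_{L^2}+Ck^{-\beta}\,\mathbb E\|\hat f\|_{H^\beta}\le C\,\mathbb E\|f-\hat f\|_N+(CB^{-\beta}+o(1))k^{-s}.$$
Choosing $B$ large gives $\mathbb E\|f-\hat f\|_N\ge cN^{-s/(2\nu+d)}$. $\square$

**Remark ($L^2$ loss).** If $\tau$ is fixed and $q:=2^{D+1}-1<4s^2/d^2$, the upper bound also holds in $L^2(\Omega)$. Fix $t\in(d/2,s)$. Borell's inequality and (T2) give $\Pi(\|g\|_{H^t}>Cr^{q/2})\le e^{-4r}$ for $r\ge1$. Applying (14) for all integers $r\ge Cn$ gives $\mathbb E\int\|g\|_{H^t}^2\,\Pi(dg\mid y)\le Cn^q$. For $t$ close to $s$ we have $h^{2t}n^q\le Cn^{-2s/d}$, and (T1) concludes.

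## 7. Proof of Theorem 4

We bound (15) on an event where $\sigma_D$ is large precisely where $f$ needs fine resolution.

Choose $n=2^{j_0d}$ with $n\le N^{d/(2s+d)}<2^dn$. Then $n^2\le N$. Divide $\Omega$ into $n$ *blocks* of side $\ell=2^{-j_0}$. Put
$$\kappa=1/p-1/2,\qquad k=\lceil\nu\rceil-1\ge1,\qquad a=2d+4.$$
Note that $s'=s-d\kappa>d/2\ge d\kappa$.

**Step 1: approximating $f$.** Extend $f$ with compact support, and expand it in sufficiently smooth compactly supported orthonormal wavelets. The coefficients at level $j$ have $\ell^p$ norm at most $C2^{-js'}$. Following Birgé and Massart [23], form $v$ by keeping all levels $j\le j_0$ and the $m_j=\lfloor n^22^{-jd}\rfloor$ largest coefficients at each level $j>j_0$.

The discarded coefficients at level $j$ have $\ell^2$ norm at most $C2^{-js'}(m_j+1)^{-\kappa}$. A function at level $j$ has empirical norm at most $C(1+2^{jd}/N)^{1/2}$ times the $\ell^2$ norm of its coefficients. Hence
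$$\|f-v\|_N\le Cn^{-2\kappa}\sum_{j>j_0}2^{-j(s'-d\kappa)}+CN^{-1/2}\sum_{j\ge0}2^{-j(s'-d/2)}\le C(n^{-s/d}+N^{-1/2}).$$
Thus $|f-v|_X^2\le Cn$.

For a block $Q$, let $r_Q\in[N^{-1/d},\ell]$ be the finest scale $2^{-j}$ of a retained wavelet whose support meets $Q$. Since $s'>d/2$, we have $|\partial^\alpha v|\le Cr_Q^{-|\alpha|}$ on $Q$ for $|\alpha|\le k$. Let $r_Q^*$ be the minimum of $r_{Q'}$ over $Q$ and its neighbours. Each wavelet of level $j>j_0$ meets $O(1)$ blocks, so
$$\sum_Q(\ell/r_Q^*)^d\le Cn+C\sum_{j>j_0}m_j2^{jd}/n\le Cn\log N.\tag{16}$$

**Step 2: shaping the amplitude.** Put $A_Q=N^ar_Q^{-k}$, $J=\lceil\log_2(1+\nu/d)\rceil$, $m=2^{D-J}$ and $\Gamma=N^{1/\nu}$. For a suitable $C_d$, the assumption on $D$ gives $m\ge\nu(a+k)$. Hence $1\le A_Q^{1/m}\le\Gamma$.

Let $\chi_Q\ge0$ be rescaled copies of one smooth bump, equal to $1$ on $Q$ and supported in the concentric cube of twice the side. Put $\zeta=\sum_QA_Q^{1/m}\chi_Q$. Then $\zeta\ge1$ and $|\partial^\alpha\zeta|\le C_\alpha\Gamma\ell^{-|\alpha|}$. By interpolation, $\|\ell^\nu\zeta\|_{H^\beta}^2\le C\Gamma^2n$.

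Let $b=\ell^{-\nu/q_J}$, so that $b^2\le n$. Define $\mathcal B$ by three conditions:

* $\|\theta_j-2b\|_{C^k}\le1$ for $j<J$;
* $\|\theta_J-2\ell^\nu\zeta\|_{C^i}\le\ell^{\nu-i}$ for $0\le i\le k$;
* $\|\theta_j-2\|_{C^k}\le1$ for $J<j<D$.

By (T3), (T4) and (T6), $-\log\pi(\mathcal B)\le C\Gamma^2n$.

On $\mathcal B$, the function $\ell^\nu\sigma_J=\Psi_{J,b}(\theta_0/b,\dots,\theta_{J-1}/b)$ is bounded in $C^k$ and bounded away from zero. Therefore
$$\sigma_J\theta_J\asymp\zeta,\qquad|\partial^\alpha(\sigma_J\theta_J)|\le C\Gamma\ell^{-|\alpha|}\quad(|\alpha|\le k).$$
Now $\sigma:=\sigma_D$ is a polynomial with nonnegative coefficients in $\sigma_J\theta_J,\theta_{J+1},\dots,\theta_{D-1}$. It has degree $m$ in the first variable, and all the variables are bounded below by a positive constant. Thus $\sigma\asymp\zeta^m$. Differentiating each monomial gives $|\partial^\alpha\sigma|\le C\sigma(\Gamma/\ell)^{|\alpha|}$. On each block $Q$, for $|\alpha|\le k$, it follows that
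$$cN^ar_Q^{-k}\le\sigma\le CN^a(r_Q^*)^{-k},\qquad|\partial^\alpha(1/\sigma)|\le C\sigma^{-1}(\Gamma/\ell)^{|\alpha|}.\tag{17}$$

**Step 3: the minimum in (15).** By (17), $w=v/\sigma$ satisfies $\|w\|_{C^k}\le C\Gamma^kN^{-a}\le CN^{1-a}$. Extend $w$ and mollify it at scale $N^{-3}$ with a kernel of order $k$, obtaining $w^\sharp$. Since $\beta-k\le1+d/2$ and $\|\sigma\|_\infty\le CN^{a+k}$,
$$\|w^\sharp\|_{H^\beta}\le CN^{3(\beta-k)+1-a}\le C,\qquad\|\sigma w^\sharp-v\|_\infty\le CN^{1-2k}\le C/N .$$
Taking $u=\sigma w^\sharp$ shows that the minimum in (15) is at most $Cn$.

**Step 4: the determinant in (15).** For $\xi\sim N(0,\Sigma)$ and any subspace $V$, Fischer's determinant inequality gives
$$\log\det(I+\Sigma)\le\dim V\cdot\log(1+\operatorname{tr}\Sigma)+\mathbb E\operatorname{dist}(\xi,V)^2 .$$
Divide each block $Q$ into cubes of side comparable to $r_Q^*N^{-(a+1)/\nu}$. Given $\theta\in\mathcal B$, let $V$ consist of the vectors $(\sigma P)(X)$, where $P$ is piecewise polynomial of degree less than $k_0$ on these cubes. By (16),
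$$\dim V\le CnN^{d(a+1)/\nu}\log N.$$
By Lemma 5 and (17), $\mathbb E[\operatorname{dist}(g(X),V)^2\mid\theta]\le C/N$ and $\operatorname{tr}K_\theta\le CN^C$. The log-determinant is therefore at most $CnN^{d(2d+5)/\nu}\log^2N$.

Altogether $\mathcal R\le CnN^{d(2d+6)/\nu}$. Theorem 2 now proves Theorem 4. $\square$

**The lower bound for affine estimators.** Take $m\asymp N^{d/(2s'+d)}$ disjoint bumps $\phi_i$ of width comparable to $m^{-1/d}$ and height $cm^{1/p-s/d}$. They lie in the Besov ball and satisfy $|\phi_i|_X^2\asymp m$. For an estimator $Hy+z$ of $f(X)$, put $h_i=\langle H\phi_i(X),\phi_i(X)\rangle/|\phi_i|_X^2$. Its squared Euclidean risk, averaged over $f=\pm\phi_i$, is at least
$$(1-h_i)^2|\phi_i|_X^2+\tau^2\sum_jh_j^2.$$
Either some $h_i\le1/2$ or all $h_i>1/2$. In both cases this is at least $cm$ for some $i$. Dividing by $N$ gives $cN^{-2s'/(2s'+d)}$.
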